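\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\bp}{{\bar p}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title[Sharp equivalence of SHE and KPZ fluctuations]{The sharp rate of equivalence of discretized SHE and KPZ fluctuations in the full weak disorder regime}
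\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the directed polymer in dimension $d\geq3$, let $S_n$ and $K_n$ be the centered diffusive averages of the partition function and of its logarithm. They are the fluctuation fields of a discretized stochastic heat equation (SHE) and KPZ equation. Junk and Nakajima proved that $S_n-K_n$ is smaller than $S_n$ by an unspecified power of $n$, below the critical point and under a concentration assumption on the environment. We find the optimal power and remove both restrictions. Throughout the weak disorder regime, $|S_n-K_n|=n^{-\frac d2(1-1/r^*)+o(1)}$ in probability, where $r^*=\min\{p^*-\frac2d,2,\frac d2\}$ and $p^*$ is the critical moment exponent. At the critical point there is no polynomial gain, and we prove that $|S_n-K_n|=|S_n|^{1+2/d+o(1)}$. In particular, $K_n/S_n\to1$ in probability whenever weak disorder holds.
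\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The KPZ equation \cite{KPZ} and the multiplicative stochastic heat equation,
\[
\partial_th=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\dot W,\qquad \partial_tu=\tfrac12\Delta u+\beta u\dot W,
\]
are formally related by $h=\log u$. In dimension $d\geq3$ both need to be regularized, and a standard choice is to replace $u$ by the partition function of a directed polymer. If the noise is weak, then spatial averages of $u$ and of $\log u$ obey laws of large numbers, and one asks how they fluctuate.

\smallskip Junk and Nakajima \cite{JN} showed that, to leading order, the two fluctuations are the same random variable. Their theorem leaves three questions open. How large is the error? Is their concentration hypothesis needed? Does the equivalence survive at the critical point? We answer all three, the first at the level of exponents.

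\subsection{The directed polymer model}
Let $d\geq3$, and let $(\omega_{k,x})_{k\in\N,x\in\Z^d}$ be non-constant i.i.d.\ random variables with law $\P$ such that
\begin{equation}\label{eq:exp}
\lambda(\beta)\coloneqq\log\E[e^{\beta\omega_{1,0}}]<\infty\qquad\text{for all }\beta\in\R.
\end{equation}
This is our only assumption on the environment. Fix $\beta>0$ and put $\eta_{k,x}\coloneqq e^{\beta\omega_{k,x}-\lambda(\beta)}$. If $(X_k)$ is the simple random walk started at $x$, with law $P^x$ and expectation $E^x$, the \emph{partition function} is
\[
Z_n^x\coloneqq E^x\Big[\prod_{k=1}^n\eta_{k,X_k}\Big],\qquad Z_n\coloneqq Z_n^0.
\]
The martingale $Z_n$ has a limit $Z_\infty$, and \emph{weak disorder} means that $Z_\infty>0$ almost surely. There is $\beta_c\in(0,\infty]$ such that weak disorder holds for $\beta<\beta_c$ and fails for $\beta>\beta_c$ \cite{CY06}. Let
\[
p^*\coloneqq\sup\Big\{p\geq1:\sup_n\E[Z_n^p]<\infty\Big\},\qquad p_c\coloneqq1+\frac2d,
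\]
and let $Z_{0,n}(0,y)$ be the contribution to $Z_n$ from the paths that end at $y$.

\begin{thmx}\label{thmx:tail}
\begin{enumerate}
\item[(i)] In weak disorder, $p^*\in[p_c,\infty)$ and, as $u\to\infty$,
\[
\P(Z_\infty>u)\asymp\P\Big(\sup_{n,y}Z_{0,n}(0,y)>u\Big)\asymp u^{-p^*}.
\]
\item[(ii)] If $\beta_c<\infty$, then weak disorder holds at $\beta_c$, and $\beta\mapsto p^*$ is a decreasing bijection from $(0,\beta_c]$ onto $[p_c,\infty)$.
\end{enumerate}
\end{thmx}
These results are due to Junk and Lacoin. Part (i) is in \cite{JLtail}. For part (ii), which we use only to interpret our results, see \cite{JL24,JL25} and \cite[Proposition~1.1]{JLnear}.

\subsection{Known results on the fluctuation fields}
For a continuous, compactly supported $f\colon\R^d\to\R$, write $f_n(x)\coloneqq n^{-d/2}f(x/\sqrt n)$ and
\[
S_n(f)\coloneqq\sum_{x\in\Z^d}f_n(x)(Z_n^x-1),\qquad K_n(f)\coloneqq\sum_{x\in\Z^d}f_n(x)\big(\log Z_n^x-\E[\log Z_n]\big).
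\]
Two families of exponents will appear:
\[
\xi_p\coloneqq\frac d2-\frac{d+2}{2p},\qquad\zeta_r\coloneqq\frac d2\Big(1-\frac1r\Big).
\]
We put $\xi\coloneqq\xi_{p^*\wedge2}$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$.

\begin{thmx}[\cite{J22,JLtail,LZ}]\label{thmx:S}
Assume weak disorder and $f\not\equiv0$. Then $S_n(f)\to0$ in probability and, for every $\eps>0$, w.h.p.\ $n^{-\xi-\eps}\leq|S_n(f)|\leq n^{-\xi+\eps}$.
\end{thmx}

When $p^*>2$, the fields $n^\xi S_n$ and $n^\xi K_n$ have the same Gaussian limit \cite{LZ}; see \cite{DGRZ,CNN} for continuous models. The closest predecessor of our work is the following.

\begin{thmx}[Junk and Nakajima \cite{JN}]\label{thmx:JN}
Assume that $p^*>p_c$. Assume also that, for some $C>0$ and $\gamma\in(1,2]$, every convex $1$-Lipschitz function $F$ of finitely many environment variables satisfies $\P(|F-\E F|>t)\leq Ce^{-t^\gamma/C}$ for all $t>0$. Then there is $\eps>0$ such that w.h.p.\ $|S_n(f)-K_n(f)|\leq n^{-\xi-\eps}$.
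\end{thmx}

\subsection{The main results}
Define
\[
r^*\coloneqq\min\Big\{p^*-\frac2d,\ 2,\ \frac d2\Big\},\qquad\zeta\coloneqq\zeta_{r^*}.
\]

\begin{thm}\label{thm:main}
Assume weak disorder and $f\not\equiv0$. For every $\eps>0$,
\[
\lim_{n\to\infty}\P\big(n^{-\zeta-\eps}\leq|S_n(f)-K_n(f)|\leq n^{-\zeta+\eps}\big)=1.
\]
Moreover, $\E|S_n(f)-K_n(f)|\leq Cn^{-\zeta+\eps}$ for some $C$ and all $n$.
\end{thm}

If $p^*>p_c$, then $\zeta>\xi$. Thus Theorem~\ref{thmx:JN} holds without its concentration hypothesis, which excludes for instance Poisson environments, and the supremum of the admissible $\eps$ is exactly $\zeta-\xi$. If $p^*=p_c$, then $\zeta=\xi=0$, so the conclusion of Theorem~\ref{thmx:JN} is false. The two fields are nevertheless equivalent, and again we obtain the sharp exponent.

\begin{thm}\label{thm:crit}
Assume weak disorder, $p^*=p_c$ and $f\not\equiv0$. Then
\[
\frac{\log|S_n(f)-K_n(f)|}{\log|S_n(f)|}\longrightarrow1+\frac2d\qquad\text{in probability}.
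\]
\end{thm}

Together with Theorem~\ref{thmx:S}, these results give one statement for the whole regime.

\begin{cor}
Assume weak disorder and $f\not\equiv0$. Then, in probability,
\[
|S_n(f)-K_n(f)|=|S_n(f)|^{\kappa+o(1)},\qquad
\kappa\coloneqq\begin{cases}p^*/(p^*-2/d)&\text{if }p^*\leq2,\\ 4\zeta/(d-2)&\text{if }p^*\geq2.\end{cases}
\]
Since $\kappa>1$, it follows that $K_n(f)/S_n(f)\to1$ in probability.
\end{cor}

\begin{remark}
We do not remove the $o(1)$ in the exponents, we do not identify a limit law for $S_n(f)-K_n(f)$, and we do not compute the size of $S_n(f)$ when $p^*=p_c$.
\end{remark}

\subsection{Discussion of the exponent}
With $\phi(z)\coloneqq z-1-\log z\geq0$, the object of study is
\[
D_n\coloneqq S_n(f)-K_n(f)=\sum_xf_n(x)\big(\phi(Z_n^x)-\E[\phi(Z_n)]\big).
\]
Here is a heuristic for the three terms in $r^*$. A small region of the environment that multiplies the partition function by $A$ has probability about $A^{-p^*}$. If it sits at time $k$, it shares its extra mass among $k^{d/2}$ starting points. The logarithm cancels this mass unless $k\lesssim A^{2/d}$. Hence contributions of size $A$ to $\sum_x\phi(Z_n^x)$ occur with density $A^{2/d-p^*}$, which gives the index $p^*-2/d$. The index $2$ is the central limit theorem for $n^{d/2}$ local contributions. The index $d/2$ comes from the square of the Gaussian field of size $n^{-(d-2)/4}$.

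\smallskip As a result, $\zeta$ has a transition inside the $L^2$-regime, which $\xi$ does not detect. It occurs at $p^*=13/6$ if $d=3$ and at $p^*=2+2/d$ if $d\geq4$.

\subsection{Further notation}
Weak disorder is assumed from now on. Constants $c,C>0$ may change from line to line. They may depend on $d,\beta,\P,f$ and on fixed exponents. A bound $x_\ell\leq\ell^{\alpha+o(1)}$ means that $x_\ell\leq C_\eps\ell^{\alpha+\eps}$ for every $\eps>0$, uniformly in the remaining variables. An integer is \emph{dyadic} if it is a power of $2$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $|\cdot|_p$ for that of $\ell^p(\Z^d)$, and $\bp\coloneqq p\wedge2$. Further, $\chi\coloneqq\operatorname{Var}(\eta_{1,0})$, $\F_t\coloneqq\sigma(\omega_{k,\cdot}:k\leq t)$ and $\G_t\coloneqq\sigma(\omega_{k,\cdot}:k>t)$.

\smallskip Let $P_t$ be the $t$-step transition matrix of the walk. We use the Gaussian upper bounds for $P_t$ and for $\max_{k\leq t}|X_k-X_0|$ without comment, as well as
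\begin{equation}\label{eq:grad}
|P_t(y,\cdot)-P_t(0,\cdot)|_1\leq C|y|/\sqrt t\qquad\text{for $y$ of even parity};
\end{equation}
see \cite[Chapter 2]{LL}. Define the random matrices
\[
Z_{s,t}(x,y)\coloneqq E^x\Big[\prod_{k=1}^{t-s}\eta_{s+k,X_k}\,\one_{\{X_{t-s}=y\}}\Big],
\]
so that $Z_{s,t}Z_{t,u}=Z_{s,u}$. Measures act on the left and functions on the right; for example $Z_n^x=Z_{0,n}\one(x)$. We write $Z_n^x[\cD]$ for the contribution of a set $\cD$ of paths. For a probability measure $\mu$, put $Z_n^\mu\coloneqq\mu Z_{0,n}\one$. By Jensen's inequality, $Z_n^\mu$ is bounded in $L^p$ for $p<p^*$, uniformly in $\mu$ and $n$. Put
\[
\mu_t^x\coloneqq Z_{0,t}(x,\cdot)/Z_t^x,\qquad\mu_t\coloneqq\mu_t^0,\qquad W_\ell\coloneqq Z_{2\ell}/Z_\ell.
\]
Given $\F_t$, the ratio $Z_{t+n}/Z_t$ has the law of $Z_n^\mu$ with $\mu=\mu_t$. By \emph{time reversal}, $gZ_{0,t}(y)$ has the law of $\eta\cdot Z_{0,t-1}P_1g(y)$ for $t\geq1$, where $\eta$ is an independent copy of $\eta_{1,0}$.

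\smallskip Let $B_m\coloneqq\{0,\dots,\lceil\sqrt m\,\rceil-1\}^d$, and let $\cP_m$ be the partition of $\Z^d$ into translates of $B_m$ that contains $B_m$. We set
\[
Y_m\coloneqq\sum_{x\in B_m}Z_m^x,\qquad
[g]_{m,p}\coloneqq\Big(\sum_{B\in\cP_m}|g\one_B|_1^p\Big)^{1/p},\qquad
\Theta_s(g)\coloneqq\sum_{k\geq1}|gP_k|_s^s.
\]
Note that $[f_n]_{m,p}\leq C(m/n)^{\zeta_p}$ for $m\leq n$. Also, for $s>p_c$, $\Theta_s$ is bounded on probability measures. Finally, Burkholder's inequality \cite{B73} gives, for martingale differences $U_i$ and $p>1$,
\begin{equation}\label{eq:burk}
\Big\|\sum_iU_i\Big\|_p\asymp\Big\|\Big(\sum_iU_i^2\Big)^{1/2}\Big\|_p\leq\Big(\sum_i\|U_i\|_p^{\bp}\Big)^{1/\bp}.
\end{equation}

\subsection{Structure of the proof}
The proof in \cite{JN} approximates $S_n$ and $K_n$ separately by a common martingale. We work with the difference, and we reveal the environment backwards in time. The first-order term then involves only the \emph{averaged} polymer measure, which is close to the random walk kernel. For the lower bounds we modify the environment in ways that are statistically invisible but move $D_n$. At criticality we compare both fields with an auxiliary scale whose value we never need to know. The outcome is as follows.

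\begin{prop}\label{prop:key}
Let $f\not\equiv0$.
\begin{enumerate}
\item[(i)] If $1<r<r^*$, then $\|D_n\|_r\leq n^{-\zeta_r+o(1)}$.
\item[(ii)] For every $\eps>0$, w.h.p.\ $|D_n|\geq n^{-\zeta_r-\eps}$ in each of the following cases: \textup{(a)} $r=p^*-2/d$; \textup{(b)} $r=2$; \textup{(c)} $r=3/2$, $d=3$ and $p^*>2$.
\item[(iii)] Let $p^*=p_c$. There is $C_d$ such that, for every small $\eps>0$, there is a deterministic sequence $\vs=\vs(n)\to0$ with, w.h.p.,
\[
\vs^{1+C_d\eps}\leq|S_n(f)|\leq\vs^{1-C_d\eps},\qquad\vs^{p_c+C_d\eps}\leq|D_n|\leq\vs^{p_c-C_d\eps}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:crit} assuming Proposition~\ref{prop:key}]
If $r^*>1$, the upper bounds in Theorem~\ref{thm:main} follow from (i) by letting $r\uparrow r^*$. If $r^*=1$, then $\zeta=0$, and $\E|D_n|\leq C$ by Lemma~\ref{lem:tail} below. For the lower bound, note that $r^*\notin\{p^*-2/d,2\}$ forces $d=3$, $r^*=3/2$ and $p^*>13/6$. So one of the cases in (ii) applies with $r=r^*$. Theorem~\ref{thm:crit} follows from (iii) by letting $\eps\downarrow0$.
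\end{proof}

\subsection{Outline}
Section~\ref{sec:tail} contains the lower tail estimate that replaces the concentration hypothesis. Sections~\ref{sec:prel} and~\ref{sec:approx} collect moment bounds. The three parts of Proposition~\ref{prop:key} are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:crit}.

\section{The lower tail of the partition function}\label{sec:tail}

We need only one negative moment. The stopping time argument for it is due to Junk \cite{J21}, for environments bounded from below; see also \cite{BM}. The one-step estimates are of the kind used in \cite{CSY}. We give a full proof because we also need parts (ii) and (iii).

\begin{lem}\label{lem:tail}
There is $q\in(0,1]$ such that, uniformly in $n$ and in the probability measure $\mu$:
\begin{enumerate}
\item[(i)] $\E[(Z_n^\mu)^{-q}]\leq C$. In particular, all moments of $\log Z_n^\mu$ are bounded.
\item[(ii)] $\E[(Z_n^\mu)^{-q};Z_n^\mu\leq\frac12]\leq C\,\E|Z_n^\mu-1|^p$ for $p\in[1,2]$.
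\item[(iii)] All moments of $\sup_kZ_k^\mu/Z_{k-1}^\mu$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M_k\coloneqq Z_k^\mu$, $\alpha_k\coloneqq\mu Z_{0,k-1}P_1/M_{k-1}$ and $I_k\coloneqq|\alpha_k|_2^2\leq1$. Then $V_k\coloneqq M_k/M_{k-1}=\sum_y\alpha_k(y)\eta_{k,y}$. Write $\E_k$ for $\E[\,\cdot\,|\F_{k-1}]$. We have $\E_k(V_k-1)^2=\chi I_k$ and, by \eqref{eq:burk}, $\E_k|V_k-1|^j\leq C_jI_k^{j/2}$ for $j\geq2$. H\"older's inequality then gives $\E_k|V_k-1|\geq c\sqrt{I_k}$. Also $\E_kV_k^{-2}\leq C$ by Jensen's inequality. By the Cauchy--Schwarz inequality,
\begin{gather}
1-\E_k\sqrt{V_k}=\tfrac12\E_k(\sqrt{V_k}-1)^2\geq\tfrac18(\E_k|V_k-1|)^2\geq cI_k,\label{eq:step}\\
\E_k[V_k^{-1};V_k<\tfrac12]\leq C\big(\E_k(V_k-1)^4\big)^{1/2}\leq CI_k.\notag
\end{gather}
Let $H\coloneqq\E(\sqrt{M_n}-1)^2=2(1-\E\sqrt{M_n})\leq2$. Summing \eqref{eq:step} gives $\E\sum_{k\leq n}\sqrt{M_{k-1}}\,I_k\leq CH$. For $\delta\leq\frac12$, let $\tau\coloneqq\inf\{k:M_k\leq\delta\}$. Doob's inequality for the submartingale $(\sqrt{M_k}-1)^2$ gives $\P(\tau\leq n)\leq CH$. Since $M_{k-1}>\delta$ for $k\leq\tau$, we obtain
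\begin{equation}\label{eq:over}
\E[M_\tau^{-1};\tau\leq n]\leq\delta^{-1}\Big(2\P(\tau\leq n)+C\,\E\sum_{k\leq\tau\wedge n}I_k\Big)\leq C_\delta H.
\end{equation}

\textbf{Part (i)}: By Jensen's inequality it suffices to treat $M_k=Z_k$. Since $\inf_kZ_k>0$ almost surely, we can fix $\delta$ with $\P(\tau<\infty)\leq\frac12$. By \eqref{eq:over} and H\"older's inequality, $\E[Z_\tau^{-q};\tau\leq n]\leq(2C_\delta)^q2^{q-1}\leq\frac34$ for small $q$. The quantity $\E[Z_n^{-q}]$ is finite and non-decreasing in $n$. Restarting at $\tau$ and using Jensen's inequality gives $\E[Z_n^{-q}]\leq\delta^{-q}+\frac34\E[Z_n^{-q}]$.

\textbf{Part (ii)}: Take $\delta=\frac12$ and restart at $\tau$. By (i) and \eqref{eq:over}, the left-hand side is at most $C\E[M_\tau^{-q};\tau\leq n]\leq CH$. Finally, $(\sqrt z-1)^2\leq|z-1|^p$.

\textbf{Part (iii)}: Since $\log z\leq2(\sqrt z-1)$, \eqref{eq:step} and (i) give $c\,\E\sum_{k\leq n}I_k\leq-\E\log M_n\leq C$. Hence $\sum_k\E|V_k-1|^j<\infty$, uniformly in $\mu$, for each $j\geq2$.
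\end{proof}

\section{Preliminaries}\label{sec:prel}

\begin{lem}\label{lem:mg}
Let $1<p<p^*$.
\begin{enumerate}
\item[(i)] For every set $\cD$ of paths, $\|Z_n^x[\cD]\|_p+\E\big[Z_n^x[\cD]/Z_n^x\big]\leq CP^x(\cD)^c$. In particular, all moments of $t^{-1/2}\sum_y\mu_t(y)|y|$ are bounded in $t$.
\item[(ii)] If $|g|\leq g'\in\ell^1$, $|h|\leq1$ and $s\leq t$, then
\[
\|g(Z_{0,t}-Z_{0,s}P_{t-s})h\|_p\leq C\|g'(Z_{0,t}-Z_{0,s})\one\|_p.
\]
\item[(iii)] If $g\in\ell^1$, then $\|g(Z_{0,t}\one-\one)\|_p\leq C\,\Theta_{\bp}(g)^{1/\bp}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), interpolate between $\E Z_n^x[\cD]=P^x(\cD)$ and a moment of $Z_n^x$ of order above $p$. The expected ratio is at most $\P(Z_n\leq\delta)+\delta^{-1}P^x(\cD)$; take $\delta=P^x(\cD)^{1/2}$ and use Lemma~\ref{lem:tail}(i). For (ii) and (iii), telescoping gives
\begin{align}
g(Z_{0,t}-Z_{0,s}P_{t-s})h&=\sum_{s<k\leq t}\sum_ygZ_{0,k-1}P_1(y)\,(\eta_{k,y}-1)\,P_{t-k}h(y),\notag\\
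g(Z_{0,t}\one-\one)&=\sum_{1\leq k\leq t}\sum_ygP_k(y)\,(\eta_{k,y}-1)\,Z_{k,t}\one(y).\label{eq:back}
\end{align}
The summands are martingale differences if the sites are ordered forwards in time in the first line and backwards in the second. Apply \eqref{eq:burk}, noting for (ii) that the square function can only increase when $(g,h)$ is replaced by $(g',\one)$.
\end{proof}

Next we formalize the near independence of distant starting points. Fix $m\geq1$ and a \emph{slab} $(s,t]\times\Z^d$ with $t-s\leq2m$. Let $\cH$ be generated by the environment outside the slab. Let $\cH_{x,R}$ be generated by $\cH$ and by the variables $\omega_{k,y}$ in the slab with $|y-x|_\infty\leq R\sqrt m$. A field $(F(x))_{x\in\Z^d}$ is \emph{$m$-local with constant $K$} (in $L^p$) if $\|F(x)\|_p\leq K$ and, for all $x$ and $R\geq1$, $F(x)$ is within $L^p$-distance $Ke^{-cR}$ of an $\cH_{x,R}$-measurable variable.

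\begin{lem}\label{lem:local}
Let $p\in(1,2]$ with $p<p^*$, and let $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $F$ is $m$-local with constant $K$ and $\rho\coloneqq\sup_x\|F(x)\|_p$, then, for deterministic $g$,
\[
\Big\|\sum_xg(x)\big(F(x)-\E[F(x)|\cH]\big)\Big\|_p\leq C\rho^{1-\eps}K^\eps\,[g]_{m,p}.
\]
\item[(ii)] If $s\leq k\leq t$ and $h$ is an $\cH$-measurable field with $\sup_y\|h(y)\|_p\leq K$, then $Z_{s,k}h$ is $m$-local with constant $CK$. If $s=0$, then $Z_n^x$ and $\log Z_n^x$ are $m$-local with constant $C$, uniformly in $n$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Part (i)}: Put $\cH_{x,0}\coloneqq\cH$ and $F_R(x)\coloneqq\E[F(x)|\cH_{x,R}]-\E[F(x)|\cH_{x,R-1}]$ for $R\in\N$. Then
\[
\|F_R(x)\|_p\leq C\min\{\rho,Ke^{-cR}\}\leq C\rho^{1-\eps}K^\eps e^{-c\eps R}.
\]
Split $\cP_m$ into $CR^d$ classes, within each of which the boxes are more than $2R\sqrt m$ apart. In one class, the sums $\sum_{x\in B}g(x)F_R(x)$ are independent and centered given $\cH$. Apply \eqref{eq:burk}, and sum over the classes and over $R$.

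\textbf{Part (ii)}: Let $\cD$ be the set of paths that move farther than $R\sqrt m$ during the slab. For $Z_{s,k}h$, and hence for $Z_n^x$, discard the paths in $\cD$ and use Lemma~\ref{lem:mg}(i) and the independence of $h$. For the logarithm, put $\delta\coloneqq e^{-R}$ and use the approximation $\log(Z_n^x[\cD^c]+\delta)$. The error is at most $C\delta^{1/4}$ if $Z_n^x\geq4\delta^{1/4}$ and $Z_n^x[\cD]\leq\delta^{1/2}$. This fails with probability at most $C\delta^{q/4}$. The error never exceeds $|\log Z_n^x|+\log(1+Z_n^x)+R$, so the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The last lemma of this section is a weak form of the local limit theorem, which was proved by Junk \cite{J23} for $p^*>p_c$ and by Junk and Lacoin \cite{JLllt} throughout weak disorder. We can afford a loss in the exponent, and this allows a short direct proof.

\begin{lem}\label{lem:hk}
Let $1<p<p^*$ and $\eps>0$. For all $1\leq m\leq t$ and all translates $B$ of $B_m$,
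\[
\|Z_{0,t}(0,B)\|_p\leq C(m/t)^{d/2-\eps}e^{-c\dist(0,B)^2/t}.
\]
\end{lem}

\begin{proof}
Let $\vartheta(m,t)\coloneqq\sup_B\|Z_{0,t}(0,B)\|_p$, which is bounded. Splitting at time $t-k$ and using independence,
\[
\vartheta(m,t)\leq\vartheta(k,t-k)\,\Lambda(m,k),\qquad\Lambda(m,k)\coloneqq\sup_B\sum_{B'\in\cP_k}\sup_{x\in B'}\|Z_{0,k}(x,B)\|_p.
\]
Take $k=Mm$ and $j=\lfloor k/2\rfloor$. Since $Z_{0,j}P_{k-j}(x,B)\leq CM^{-d/2}Z_j^x$, Lemma~\ref{lem:mg}(ii) gives
\[
\|Z_{0,k}(x,B)\|_p\leq CM^{-d/2}+C\|Z_k-Z_j\|_p.
\]
The last term vanishes as $m\to\infty$. By Lemma~\ref{lem:mg}(i), the same norm is also at most $Ce^{-c\dist(x,B)^2/k}$. So we can fix a large integer $M$, and then $m_0$, such that for $m\geq m_0$,
\[
\Lambda(m,Mm)\leq C\sum_{z\in\Z^d}\min\{M^{-d/2},e^{-c|z|^2}\}\leq M^{-d/2+\eps}.
\]
Iterate with $k=Mm,M^2m,\dots$ as long as $2k\leq t$. This gives $\vartheta(m,t)\leq C(m/t)^{d/2-\eps}$ for $m\geq m_0$, and for $m<m_0$ we enlarge the box. To get the Gaussian factor, apply this bound with an exponent in $(p,p^*)$ and interpolate with $\E Z_{0,t}(0,B)\leq C(m/t)^{d/2}e^{-c\dist(0,B)^2/t}$.
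\end{proof}

\section{Approximation results}\label{sec:approx}

\subsection{Ratios of partition functions}
With a single negative moment we cannot divide by $Z_\ell$ using H\"older's inequality. A contraction between consecutive scales does the job instead.

\begin{lem}\label{lem:ratio}
Let $p\in(1,2]$ with $p<p^*$, let $a\geq0$, and put $\sigma_\ell\coloneqq\|Z_{2\ell}-Z_\ell\|_p$. For dyadic $\ell$,
\[
\|W_\ell-1\|_p\leq C\max_{m\leq\ell\text{ dyadic}}(m/\ell)^a\sigma_m.
\]
\end{lem}

\begin{proof}
For $\ell\geq2$, we have $W_\ell-1=W_{\ell/2}^{-1}\,\mu_{\ell/2}(Z_{\ell/2,2\ell}-Z_{\ell/2,\ell})\one$. By Jensen's inequality, the factor after $W_{\ell/2}^{-1}$ has norm at most $\|Z_{3\ell/2}-Z_{\ell/2}\|_p\leq\sigma_{\ell/2}+\sigma_\ell$. For $\delta\leq\frac12$, Lemma~\ref{lem:tail}(ii) gives $\P(W_{\ell/2}\leq\delta)\leq C\delta^q\|W_{\ell/2}-1\|_p^p$. On this event we use $\E[|W_\ell-1|^p|\F_\ell]\leq C$. Therefore
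\[
\|W_\ell-1\|_p\leq\delta^{-1}(\sigma_{\ell/2}+\sigma_\ell)+C\delta^{q/p}\|W_{\ell/2}-1\|_p.
\]
Choose $\delta$ with $C\delta^{q/p}\leq2^{-a-1}$ and iterate, noting that $\sigma_1>0$.
\end{proof}

\subsection{Rates below the critical point}
For $p<2$, a bound like \eqref{eq:incr} appears in \cite{JN}.

\begin{lem}\label{lem:rates}
Let $p_c<p<p^*$, and let $G_\ell\coloneqq\{W_{\ell/2}\geq\frac12\}$. For $t\in\N$ and dyadic $\ell\geq2$,
\begin{gather}
\sup_{n\geq t}\|Z_n-Z_t\|_p\leq t^{-\xi_{\bp}+o(1)},\qquad\|W_\ell-1\|_{\bp}\leq\ell^{-\xi_{\bp}+o(1)},\label{eq:incr}\\
\P(G_\ell^c)\leq\ell^{-\bp\xi_{\bp}+o(1)},\qquad\E[\Theta_p(\mu_\ell);G_\ell]\leq\ell^{-p\xi_p+o(1)}.\label{eq:good}
\end{gather}
\end{lem}

\begin{proof}
Lemma~\ref{lem:hk} with $m=1$ gives $\|Z_{0,t}P_k(0,y)\|_p\leq Ct^\eps(t+k)^{-d/2}e^{-c|y|^2/(t+k)}$. So for $p_c<s\leq p$, Minkowski's inequality yields
\begin{equation}\label{eq:theta}
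\big\|\Theta_s(Z_{0,t}(0,\cdot))^{1/s}\big\|_p\leq Ct^\eps\Big(\sum_{k\geq1}(t+k)^{-\frac d2(s-1)}\Big)^{1/s}\leq Ct^{-\xi_s+\eps}.
\end{equation}
The first bound in \eqref{eq:incr} follows from Lemma~\ref{lem:mg}(iii), applied given $\F_t$, and from \eqref{eq:theta} with $s=\bp$. The second then follows from Lemma~\ref{lem:ratio}, and it implies the bound on $\P(G_\ell^c)$. On $G_\ell$ we have $\mu_\ell\leq2\mu_{\ell/2}Z_{\ell/2,\ell}$. Since $\Theta_p$ is convex and translation invariant, $\E[\Theta_p(\mu_\ell);G_\ell]\leq2^p\,\E\Theta_p(Z_{0,\ell/2}(0,\cdot))$. Now use \eqref{eq:theta} with $s=p$.
\end{proof}

The next estimate, of Fuk--Nagaev type, separates the heavy tail of $Z_n^\mu$ from its Gaussian bulk.

\begin{lem}\label{lem:FN}
Let $1<r<r^*$, $p\coloneqq r+2/d$ and $\eps\in(0,1)$. For all $n$ and all probability measures $\mu$,
\[
\|\phi(Z_n^\mu)\|_r\leq C\big(\Theta_p(\mu)^{1/r}+\one_{\{p>2\}}\Theta_2(\mu)\big)^{1-\eps}.
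\]
\end{lem}

\begin{proof}
Note that $p_c<p<p^*$ and $r<p\leq2r$. Let $\Psi(x)\coloneqq\min\{|x|^{2r},|x|^p\}$. Then $\phi(z)^r\leq C\Psi(z-1)$ for $z\geq\frac12$. On $\{Z_n^\mu<\frac12\}$ we use H\"older's inequality, Lemma~\ref{lem:tail}(i) and $\P(Z_n^\mu<\frac12)\leq C\E\Psi(Z_n^\mu-1)$. Thus $\E[\phi(Z_n^\mu)^r]\leq C(\E\Psi(Z_n^\mu-1))^{1-\eps}$, and it remains to show that
\begin{equation}\label{eq:FN}
\E\Psi(Z_n^\mu-1)\leq C\big(\Theta_p(\mu)+\one_{\{p>2\}}\Theta_2(\mu)^r\big).
\end{equation}
For $p\leq2$, this follows from Lemma~\ref{lem:mg}(iii).

Let $p>2$. The function $\Psi$ is doubling, and it is comparable to the convex function $\int_0^{|x|}\Psi(t)\,dt/t$. The Burkholder--Davis--Gundy inequality for such functions \cite{B73} gives $\E\Psi(Z_n^\mu-1)\leq C\E\Psi(Q)$, where $Q$ is the square function of \eqref{eq:back} with $g=\mu$ and $t=n$. Write $Z_{k,n}\one(y)=\sum_{j\geq0}\Delta_j^{k,y}$, where $\Delta_0^{k,y}\coloneqq Z_{k,(k+1)\wedge n}\one(y)$ and
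\[
\Delta_j^{k,y}\coloneqq\big(Z_{k,(k+2^j)\wedge n}-Z_{k,(k+2^{j-1})\wedge n}\big)\one(y)\qquad(j\geq1).
\]
Then $Q\leq\sum_jQ_j$ with $Q_j^2\coloneqq\sum_{k,y}\big(\mu P_k(y)(\eta_{k,y}-1)\Delta_j^{k,y}\big)^2$. By \eqref{eq:incr}, $\|\Delta_j^{k,y}\|_p\leq2^{-j(\frac{d-2}4-o(1))}$, so $\sum_j(\E Q_j^2)^{1/2}\leq C\Theta_2(\mu)^{1/2}$.

The summands of $Q_j^2$ split into $C2^{j(d+1)}$ classes of independent variables. Apply \eqref{eq:burk} with exponent $p/2\in(1,2]$ in each class, and H\"older's inequality over the classes:
\[
\|Q_j^2-\E Q_j^2\|_{p/2}\leq2^{j((d+1)(1-\frac2p)-\frac{d-2}2+o(1))}\,\Theta_p(\mu)^{2/p}.
\]
The exponent is negative if $p<4\frac{d+1}{d+4}$. This holds because $p<\frac{13}6<\frac{16}7$ when $d=3$, and $p<2+\frac2d\leq4\frac{d+1}{d+4}$ when $d\geq4$. Hence $Q\leq C\Theta_2(\mu)^{1/2}+\Xi$, where $\Xi\coloneqq\sum_j|Q_j^2-\E Q_j^2|^{1/2}$ satisfies $\E\Xi^p\leq C\Theta_p(\mu)$. Since $\Psi(x+y)\leq C(|x|^{2r}+|y|^p)$, we obtain \eqref{eq:FN}.
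\end{proof}

\section{The upper bound (Proof of Proposition~\ref{prop:key}(i))}\label{sec:upper}

For dyadic $\ell\leq n$, put $h\coloneqq Z_{\ell,n}\one$ and
\[
F_\ell(x)\coloneqq\E[\phi(Z_n^x)|\G_\ell]-\E[\phi(Z_\ell)],\qquad\Gamma_\ell\coloneqq\E[(Z_\ell-1)\mu_\ell]=P_\ell(0,\cdot)-\E\mu_\ell.
\]
Since $Z_n^x=Z_\ell^x\cdot\mu_\ell^xh$ and $\phi(zw)=\phi(z)+(z-1)(w-1)+\phi(w)$, we have, throughout weak disorder,
\begin{equation}\label{eq:split}
F_\ell(x)=\sum_y\Gamma_\ell(y)\big(h(x+y)-1\big)+\E\big[\phi(Z_n^x/Z_\ell^x)\big|\G_\ell\big].
\end{equation}

Now fix $r\in(1,r^*)$ and $p\coloneqq r+2/d$. Then $r<\bp$, $p\xi_p=r\zeta_r$, and
\begin{equation}\label{eq:exps}
\zeta_r\leq\min\{\bp\,\xi_{\bp},\ \xi_{\bp}+\tfrac12\}.
\end{equation}
Indeed, for $p>2$ this says that $r\leq\min\{d/2,2\}$. For $p\leq2$, we have $\zeta_r=p\xi_p/r$ and $\zeta_r-\xi_p=\frac2{dr}\xi_p\leq\frac12$.

\begin{lem}\label{lem:F}
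Uniformly in $n\geq\ell$ and $x$, we have $\|F_\ell(x)\|_r\leq\ell^{-\zeta_r+o(1)}$.
\end{lem}

\begin{proof}
We may assume that $x=0$ and $\ell\geq4$.

\smallskip\emph{The second term in \eqref{eq:split}.} By Minkowski's inequality, its norm is at most $\E\Phi(\mu_\ell)$, where $\Phi(\mu)\coloneqq\|\phi(Z_{n-\ell}^\mu)\|_r\leq C$. The event $G_\ell^c$ contributes at most $\ell^{-\zeta_r+o(1)}$, by \eqref{eq:good} and \eqref{eq:exps}. On $G_\ell$ we use Lemma~\ref{lem:FN}, Jensen's inequality and \eqref{eq:good}. This gives $\ell^{-p\xi_p/r+o(1)}$, plus $\ell^{-2\xi_2+o(1)}$ if $p>2$. Both are at most $\ell^{-\zeta_r+o(1)}$.

\smallskip\emph{The first term in \eqref{eq:split}.} By symmetry, $\E\mu_1=P_1(0,\cdot)$. Moreover, $\E[W_m\mu_{2m}|\F_m]=\mu_mP_m$. Telescoping over dyadic $m$ therefore gives
\[
\Gamma_\ell=\sum_{m\leq\ell/2}\gamma_mP_{\ell-2m},\qquad\gamma_m\coloneqq\E[\mu_m]P_m-\E[\mu_{2m}]=\E[(W_m-1)\mu_{2m}].
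\]

Consider first $m=\ell/2$. Let $N(\mu)\coloneqq\|Z_{n-\ell}^\mu-1\|_{\bp}\leq C$. Lemma~\ref{lem:mg}(iii) and \eqref{eq:good} give $\E[N(\mu_\ell)^{\bp}]\leq\ell^{-\bp\xi_{\bp}+o(1)}$. Since $N$ is bounded and the dual exponent of $\bp$ is at least $\bp$,
\[
\|\gamma_m(h-\one)\|_{\bp}\leq\E\big[|W_m-1|N(\mu_\ell)\big]\leq C\|W_m-1\|_{\bp}\,\E[N(\mu_\ell)^{\bp}]^{1-1/\bp}\leq\ell^{-\bp\xi_{\bp}+o(1)}.
\]

Now let $m\leq\ell/4$. The signed measure $\gamma_m$ has total mass zero and is supported on even sites. By \eqref{eq:grad}, H\"older's inequality, Lemma~\ref{lem:mg}(i) and \eqref{eq:incr},
\[
|\gamma_mP_{\ell/4}|_1\leq C\ell^{-1/2}\,\E\Big[|W_m-1|\sum_y\mu_{2m}(y)|y|\Big]\leq(m/\ell)^{1/2}m^{-\xi_{\bp}+o(1)}.
\]
Since $3\ell/4-2m\geq\ell/4$, Lemma~\ref{lem:mg}(iii) gives $\|P_{3\ell/4-2m}(h-\one)(y)\|_{\bp}\leq C\ell^{-\xi_{\bp}}$ for all $y$. Multiplying these bounds and summing over $m$, we get at most $\ell^{-\xi_{\bp}-1/2+o(1)}+\ell^{-2\xi_{\bp}+o(1)}$. By \eqref{eq:exps}, this is enough.
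\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(i)]
With $\ell$ running over the dyadic integers,
\[
D_n=\sum_xf_n(x)\big(\phi(Z_n^x)-\E[\phi(Z_n^x)|\G_1]\big)+\sum_{\ell\leq n}\sum_xf_n(x)\big(F_\ell(x)-\E[F_\ell(x)|\G_{2\ell}]\big).
\]
By Lemma~\ref{lem:local}, the first sum has $L^r$-norm at most $Cn^{-\zeta_r}$. For the slab $(0,2\ell]$, the field $\phi(Z_n^x)$ is $\ell$-local with constant $C$. So is $F_\ell$, because conditioning on $\G_\ell$ preserves $\cH_{x,R}$-measurability. By Lemmas~\ref{lem:local}(i) and~\ref{lem:F}, the term with index $\ell$ has norm at most $\ell^{-\zeta_r+o(1)}(\ell/n)^{\zeta_r}\leq n^{-\zeta_r+o(1)}$. There are $O(\log n)$ such terms.
\end{proof}

\section{The lower bounds (Proof of Proposition~\ref{prop:key}(ii))}\label{sec:lower}

Replacing $f$ by $-f$ if necessary, we assume that $f\geq c$ on a ball $O$, and we put $O_n\coloneqq\sqrt n\,O\cap\Z^d$.

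\subsection{Two tools}
The first is an iterated version of Chatterjee's coupling method \cite{Ch}.

\begin{lem}\label{lem:couple}
Let $U_n$ be real functions of the environment, and let $t_n>0$. Suppose that for each $n$ there is a coupling $(\omega,\tilde\omega)$ with $\omega\sim\P$, such that the law of $\tilde\omega$ is within total variation distance $o(1)$ of $\P$ and w.h.p.\ $U_n(\tilde\omega)>U_n(\omega)+2t_n$. Then w.h.p.\ $|U_n|>t_n$.
\end{lem}

\begin{proof}
Fix $J$, and iterate the conditional law of $\tilde\omega$ given $\omega$ to get a Markov chain $\omega^1=\omega,\dots,\omega^J$. The law of each $\omega^j$ is within $o(1)$ of $\P$. Hence w.h.p.\ each step increases $U_n$ by more than $2t_n$, and then at most one $U_n(\omega^j)$ lies in $[-t_n,t_n]$. So $J\,\P(|U_n|\leq t_n)\leq1+o(1)$.
\end{proof}

The second is a finite-volume version of Theorem~\ref{thmx:tail}(i), obtained by the restarting argument of \cite{JL24}.

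\begin{lem}\label{lem:boost}
For every $s>p^*$ there are $L\in\N$ and $c>0$ such that, for all $j\in\N$, the event $\mathcal E_j\coloneqq\{\max_{k\leq Lj}\max_yZ_{0,k}(0,y)\geq2^j\}$ has probability at least $c2^{-js}$.
\end{lem}

\begin{proof}
By Theorem~\ref{thmx:tail}(i), there are $j_0$ and $L$ with $\P(\max_{k\leq L,y}Z_{0,k}(0,y)\geq2^{j_0})\geq2^{-j_0s}$. Restart from the first site where the level $2^{j_0}$ is reached, $\lceil j/j_0\rceil$ times in total.
\end{proof}

The uniform $L^p$-bound gives $\inf_{\mu,n}\P(Z_n^\mu\geq\frac12)>0$. Hence, by the Markov property, for $g\geq0$,
\begin{equation}\label{eq:PZ}
\P(gZ_{0,t}\one\geq A/2)\geq c\,\P\Big(\max_{k\leq t}gZ_{0,k}\one\geq A\Big).
\end{equation}

\subsection{Inserting a favorable region}
Junk \cite{J22} bounds $|S_n(f)|$ from below by means of exceptionally favorable sites. We use the same idea, and we place the favorable region so early that the logarithm cannot compensate for it. The formulation below also serves the critical case.

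\begin{prop}\label{prop:spike}
Fix $\eps>0$. Let the integers $1\leq\ell\leq T$ and the positive numbers $A$ and $\pi$ depend on $n$, with $\pi\to0$, and put $R\coloneqq\log(1/\pi)$. Assume that, for large $n$,
\[
\P(Y_\ell\geq A)\geq\pi,\qquad T\leq n/R^4,\qquad(T/\ell)(n/\ell)^{d/2}\geq\pi^{-1-\eps}.
\]
\begin{enumerate}
\item[(i)] If $A\geq\pi^{-\eps}\ell^{d/2}$, then w.h.p.\ $|S_n(f)|>\pi^\eps An^{-d/2}$.
\item[(ii)] If $A\geq\pi^{-\eps}T^{d/2}$, then w.h.p.\ $|D_n|>\pi^\eps An^{-d/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The coupling.} Let $\Lambda\coloneqq(0,\ell]\times[-R\sqrt\ell,R\sqrt\ell]^d$, and let $Y'$ be the contribution to $Y_\ell$ from paths that stay in $\Lambda$. Since $\E[Y_\ell-Y']\leq C\ell^{d/2}e^{-cR^2}$, the event $\mathcal A\coloneqq\{Y'\geq A/2\}$ has probability at least $\pi/2$ for large $n$. Fix
\[
J\geq cR^{-d}(T/\ell)(n/\ell)^{d/2}
\]
disjoint translates $\Lambda+(t,z)$, with $0\leq t\leq T-\ell$ and with $z/\sqrt n$ in the ball concentric to $O$ of half the radius. To obtain $\tilde\omega$ from $\omega$, pick one translate uniformly and resample the environment in it, conditioned on the corresponding translate of $\mathcal A$. The density of $\tilde\omega$ is an average of $J$ independent variables, and its variance is at most $2/(J\pi)\to0$. So the total variation condition of Lemma~\ref{lem:couple} holds.

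From now on we condition on the chosen translate; all estimates are uniform in this choice. The conditional density of $\tilde\omega$ is at most $2/\pi$. Tildes denote quantities computed in $\tilde\omega$.

\smallskip\textbf{Part (i)}: Let $H^x$ be the contribution to $Z_n^x$ from paths that hit the chosen translate, so that $\tilde Z_n^x-Z_n^x=\tilde H^x-H^x$. Decompose according to the position at time $t$, and use that $P_t$ is doubly stochastic. The Gaussian bounds give
\begin{equation}\label{eq:hit}
\E\sum_xH^x\leq C(R\sqrt\ell)^d,\qquad\E\sum_{x\notin O_n}\tilde H^x\leq C\pi^{-1}(R\sqrt\ell)^de^{-cn/T}\leq C\ell^{d/2}.
\end{equation}
Let $\tilde Z'(y,y')$ be the weight of the paths from $(t,y)$ to $(t+\ell,y')$ that stay in the translate, for $y\in z+B_\ell$. Then
\[
\sum_{x\in O_n}\tilde H^x\geq\sum_{y,y'}g(y)\tilde Z'(y,y')h(y'),\qquad g\coloneqq\one_{O_n}Z_{0,t},\quad h\coloneqq Z_{t+\ell,n}\one.
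\]
Here $\sum_{y,y'}\tilde Z'(y,y')\geq A/2$, and $\tilde Z'$ is independent of $(g,h)$. The difference $\one Z_{0,t}(y)-g(y)$ has mean at most $Ce^{-cn/T}$. So time reversal and Lemma~\ref{lem:tail}(i) show that $\P(g(y)h(y')\leq\pi^{\eps/2})\to0$, uniformly in $y\in z+B_\ell$ and $y'$. By Markov's inequality, w.h.p.\ the pairs with $g(y)h(y')\leq\pi^{\eps/2}$ carry at most half of the mass of $\tilde Z'$. In that case the double sum is at least $\pi^{\eps/2}A/4$. Since $\pi^{\eps/2}A\geq\pi^{-\eps/2}\ell^{d/2}$ dominates the bounds in \eqref{eq:hit}, w.h.p.
\begin{equation}\label{eq:gain}
\tilde S_n(f)-S_n(f)\geq c\pi^{\eps/2}An^{-d/2}.
\end{equation}
Now apply Lemma~\ref{lem:couple}.

\smallskip\textbf{Part (ii)}: For every $x$, H\"older's inequality and Lemma~\ref{lem:tail}(i) give $\E|\log\tilde Z_n^x-\log Z_n^x|\leq C\pi^{-\eps/4}$. Suppose that $|x-z|_\infty\geq R^2\sqrt T$. Use Lemma~\ref{lem:local}(ii) for the slab $(0,T]$, with radius $|x-z|_\infty/2$. The approximating variable is the same in $\omega$ and $\tilde\omega$, so the expectation is at most $C\pi^{-1}e^{-c|x-z|/\sqrt T}$. Summing over $x$,
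\[
\E|\tilde K_n(f)-K_n(f)|\leq CR^{2d}\pi^{-\eps/4}(T/n)^{d/2}=o(\pi^{\eps/2}An^{-d/2}).
\]
Hence \eqref{eq:gain} also holds for $\tilde D_n-D_n$, and Lemma~\ref{lem:couple} applies.
\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Proposition~\ref{prop:key}(ii), case (a)]
Let $0<b<\frac{d}{2(p^*-2/d)}$, so that $b<d/2$. For small $\eps>0$, set
\[
A\coloneqq n^b,\qquad\pi\coloneqq A^{-p^*-\eps},\qquad\ell\coloneqq\lceil\log^2n\rceil,\qquad T\coloneqq\lfloor(\pi^\eps A)^{2/d}\rfloor.
\]
Lemma~\ref{lem:boost} and \eqref{eq:PZ} give $\P(Y_\ell\geq A)\geq\P(Z_\ell\geq A)\geq\pi$ for large $n$. We have $\ell\leq T\leq n^{2b/d}\leq n/R^4$ and
\[
(T/\ell)(n/\ell)^{d/2}\pi^{1+\eps}\geq n^{d/2-b(p^*-2/d)-C\eps}\to\infty.
\]
By Proposition~\ref{prop:spike}(ii), w.h.p.\ $|D_n|\geq n^{b-d/2-C\eps}$. Let $\eps\downarrow0$ and then $b\uparrow\frac d{2(p^*-2/d)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(ii), case (b)]
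Choose $0<a_0<a_1<a_2$ such that $\eta_{1,0}$ lies in each of $[a_0,a_1]$ and $[a_2,\infty)$ with positive probability. Call $y\in3\Z^d$ \emph{good} if all its neighbors are in $O_n$ and $Z_{1,n}\one(y)\geq4d/a_0$. Then w.h.p.\ there are at least $cn^{d/2}$ good sites. Indeed, $Z_\infty$ is unbounded by Theorem~\ref{thmx:tail}(i). For fixed $j$, the field $Z_{1,j+1}\one$ is finitely dependent and obeys the law of large numbers, and its $L^1$-distance from $Z_{1,n}\one$ is at most $\|Z_\infty-Z_j\|_1$, which is small for large $j$.

Condition on all variables except $\omega_{1,y}$ for $y\in3\Z^d$. Each $x$ has at most one neighbor in $3\Z^d$. So, up to a constant, $n^{d/2}D_n$ is the sum of the independent variables $U_y\coloneqq\sum_{x\sim y}f(x/\sqrt n)\phi(Z_n^x)$. If $y$ is good and $\eta_{1,y}\geq a_0$, then $Z_n^x\geq2$ for $x\sim y$, so $\partial U_y/\partial\eta_{1,y}\geq c$. Thus $U_y$ has probability at most $1-c$ of lying in any given interval of length $c$. The Kolmogorov--Rogozin inequality \cite{Ro} says that a sum containing $J$ such independent terms lies in an interval of length $v\geq1$ with probability at most $Cv/\sqrt J$. Hence $\P(|D_n|\leq n^{-d/4-\eps})\to0$.
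\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(ii), case (c)]
We perturb the environment so that all partition functions are multiplied by nearly the same factor. Let $\eps>0$ be small, $\rho\coloneqq n^{-5/4-\eps}$, and let $\ell\in(n/4,n/2]$ be dyadic. Construct $\hat\omega$ from $\omega$ as follows: independently at each site with time in $(\ell,n]$, with probability $\rho$, resample the variable from the size-biased law $\eta\,d\P$. Let $\tilde\omega$ agree with $\hat\omega$ at sites with $|y|\leq\sqrt n\log n$, and with $\omega$ elsewhere. The density of $\tilde\omega$ has second moment at most $(1+\chi\rho^2)^{Cn^{5/2}\log^3n}\to1$. This gives the total variation condition, and also bounds all moments of $\log\tilde Z_n^x$.

Since $\E\hat\eta=1+\chi\rho$, we put $\delta\coloneqq(1+\chi\rho)^{n-\ell}-1\asymp n^{-1/4-\eps}$ and $\eta'\coloneqq\hat\eta/(1+\chi\rho)$. Both $\E[\eta'^2]$ and $\E[\eta\eta']$ equal $\E[\eta^2]+O(\rho)$. Let $\mathcal N$ be the total number of collisions of two independent walks from the origin. It is geometric, and $p^*>2$ implies $E[(\E\eta^2)^{\mathcal N}]<\infty$. So this expectation remains finite for a slightly larger base. With $h\coloneqq Z_{\ell,n}\one$, expanding the square gives
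\[
\E\Big[\Big(\frac{\hat h(y)}{1+\delta}-h(y)\Big)^2\Big]\leq C\rho\,E\big[\mathcal N(\E\eta^2+C\rho)^{\mathcal N}\big]\leq C\rho.
\]
For $x$ in the support of $f_n$, write $w\coloneqq\mu_\ell^xh$ and $e\coloneqq\mu_\ell^x(\tilde h/(1+\delta)-h)$. Then
\[
Z_n^x=Z_\ell^xw,\qquad\tilde Z_n^x=(1+\delta)Z_\ell^x(w+e).
\]
The functions $\tilde h$ and $\hat h$ differ only through paths that leave $\{|y|\leq\sqrt n\log n\}$. By Lemma~\ref{lem:mg}(i), these contribute less than any power of $n$. Hence $\E|e|+\E|Z_\ell^xe|\leq Cn^{-5/8}$.

By Lemmas~\ref{lem:tail}(ii) and~\ref{lem:mg}(iii) and by \eqref{eq:good}, all with $p=2$,
\[
\P(w\leq2n^{-1/20})\leq n^{-q/20-1/2+o(1)}.
\]
Also $\P(|e|>n^{-1/20})\leq Cn^{-23/40}$. Off these two events, $|\log(1+e/w)|\leq n^{1/20}|e|$. On them we use H\"older's inequality, since $\log(1+e/w)$ has bounded moments. So $\E|\log(1+e/w)|\leq Cn^{-1/2-c_0}$, for some $c_0\in(0,1/8)$ independent of $\eps$. Let $\bar f\coloneqq\sum_xf_n(x)$. Up to errors that are $O(n^{-1/2-c_0})$ in $L^1$,
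\[
\tilde S_n(f)-S_n(f)=\delta\big(\bar f+S_n(f)\big),\qquad\tilde D_n-D_n=\delta S_n(f)+\big(\delta-\log(1+\delta)\big)\bar f.
\]
By Theorem~\ref{thmx:S}, w.h.p.\ $|S_n(f)|\geq n^{-1/4-\eps/2}\gg\delta$. So if $2\eps<c_0$, then w.h.p.\ the sign of $S_n(f)$ is unchanged and $D_n\operatorname{sgn}S_n(f)$ increases by at least $cn^{-1/2-3\eps/2}$. Lemma~\ref{lem:couple} gives $|D_n|>n^{-1/2-2\eps}$ w.h.p.
\end{proof}

\section{The critical case (Proof of Proposition~\ref{prop:key}(iii))}\label{sec:crit}

Assume that $p^*=p_c$, and note that $p_c\leq5/3$ and $\zeta_{p_c}\geq3/5$. Fix a small $\eps>0$. In exponents, $O(\eps)$ denotes a quantity bounded by $\eps$ times a constant that depends only on $d$. Set
\[
p\coloneqq p_c-\eps,\qquad p'\coloneqq p_c+\eps,\qquad a\coloneqq\xi_{p'}=O(\eps).
\]
The scales $m,\ell,N$ are dyadic, and $\sigma_\ell=\|Z_{2\ell}-Z_\ell\|_p$. Define
\[
b_m\coloneqq m^{-d/2}\big\|Y_m-|B_m|\big\|_p,\qquad\vs_\ell\coloneqq\max_{m\leq\ell}(m/\ell)^ab_m.
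\]
Lemma~\ref{lem:local} gives $b_m\leq C\|Z_\infty-Z_j\|_p+C(j/m)^{\zeta_p}$ for $j\leq m$. Since $a>0$ and $b_1>0$,
\begin{equation}\label{eq:env}
\vs_\ell\to0,\qquad\vs_\ell\geq c\ell^{-a},\qquad\vs_m\leq(\ell/m)^a\vs_\ell\quad\text{for }m\leq\ell.
\end{equation}
If $|g|\leq\sum_{B\in\cP_N}c_B\one_B$ and $s\leq t\leq N$, then Lemma~\ref{lem:mg}(ii) and the martingale property give
\begin{equation}\label{eq:cover}
\|g(Z_{0,t}-Z_{0,s})\one\|_p\leq CN^{d/2}b_N\sum_Bc_B.
\end{equation}

\subsection{Regularity of the scale}

\begin{lem}\label{lem:reg}
We have $\sigma_\ell\leq C\vs_{2\ell}$, and $\vs_N\leq C(N/\ell)^{O(\eps)}\vs_\ell^{1-\eps}$ for $\ell\leq N$.
\end{lem}

\begin{proof}
Let $M\geq4$ be dyadic and $\ell\geq M$. Put $m\coloneqq\ell/M$, $t\coloneqq\ell/2$, $\nu\coloneqq Z_{0,t-m}(0,\cdot)$ and $w\coloneqq(Z_{t,2\ell}-Z_{t,\ell})\one$. Then $\|w(y)\|_p\leq\sigma_{\ell/2}+\sigma_\ell$ and
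\[
Z_{2\ell}-Z_\ell=\nu P_mw+\nu(Z_{t-m,t}-P_m)w.
\]
By independence and \eqref{eq:cover}, the first term has norm at most $C\|P_mw(0)\|_p\leq C_Mb_{2\ell}$. For the second, apply Lemma~\ref{lem:local} given $\nu$. Lemma~\ref{lem:hk} shows that $\|[\nu]_{m,p}\|_p\leq CM^{-\zeta_p+\eps}\leq CM^{-1/2}$. Thus
\[
\sigma_\ell\leq C_Mb_{2\ell}+CM^{-1/2}(\sigma_{\ell/2}+\sigma_\ell).
\]
For $M$ large this gives $\sigma_\ell\leq Cb_{2\ell}+\frac14\sigma_{\ell/2}$. Iterating and using \eqref{eq:env} proves the first claim.

For the second, let $\nu_k\coloneqq\one_{B_N}Z_{0,k}$ for $k\leq N$. Time reversal and Lemma~\ref{lem:mg}(i) give $\|\nu_k(y)\|_p\leq Ce^{-c|y|^2/N}$, and hence $\|[\nu_k]_{m,p}\|_p\leq CN^{d/2}(m/N)^{\zeta_p}$. Now $Y_N-|B_N|$ is the sum of the $N/\ell$ martingale differences $\nu_{i\ell}(Z_{i\ell,(i+1)\ell}\one-\one)$. In each of them, decompose as in $Z_\ell-1=(Z_1-1)+\sum_{m<\ell}(Z_{2m}-Z_m)$, and apply Lemma~\ref{lem:local} to each piece given $\nu_{i\ell}$. We have $\sigma_m\leq C(\ell/m)^a\vs_\ell$ for $m<\ell$, and $\|Z_1-1\|_p\leq C\ell^a\vs_\ell$. So each difference has norm at most
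\[
CN^{d/2}\sum_{m\leq\ell}(m/N)^{\zeta_p}\big((\ell/m)^a\vs_\ell\big)^{1-\eps}\leq CN^{d/2}(\ell/N)^{\zeta_p}\vs_\ell^{1-\eps}.
\]
By \eqref{eq:burk}, $b_N\leq C(N/\ell)^{1/p-\zeta_p}\vs_\ell^{1-\eps}$, and $1/p-\zeta_p=-\xi_p=O(\eps)$. Applying this at all scales between $\ell$ and $N$ proves the second claim.
\end{proof}

\subsection{Amplifying a typical fluctuation}
The next lemma is the heart of the critical case. It shows that fluctuations of relative size $\vs_\ell$ force favorable regions to occur at a matching rate.

\begin{lem}\label{lem:amp}
For $\ell$ large and $2^d\leq u\leq\ell$, we have $\P(Y_{4\ell}\geq u\ell^{d/2})\geq c(\vs_\ell/u)^{p_c+O(\eps)}$.
\end{lem}

\begin{proof}
Let $\nu_k\coloneqq\one_{B_\ell}Z_{0,k}$, and put
\[
\cV\coloneqq\Big(\sum_{0\leq k<\ell}|\nu_k|_{p'}^{p'}\Big)^{1/p'},\qquad\cM\coloneqq\max_{k\leq2\ell}|\nu_k|_\infty.
\]

\emph{Step 1: $\|\cV\|_p\geq c\ell^{d/2}\vs_\ell$.} Fix $m\leq\ell$. For $t\in\{0,m,\dots,\ell-m\}$ and $B\in\cP_m$ with $B\subseteq B_\ell$, let
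\[
\cV_{t,B}\coloneqq\Big(\sum_{t\leq k<t+m}|(\nu_t\one_B)Z_{t,k}|_2^2\Big)^{1/2}.
\]
Since $1<p'<2$, we have $\cV^{p'}\geq\sum_{t,B}\cV_{t,B}^{p'}$. The variable $\cV_{t,B}$ is a convex and monotone function of $\nu_t\geq0$, and $\E\nu_t\geq c$ on $B_\ell$. By Jensen's inequality,
\[
\|\cV_{t,B}\|_p\geq c\,\Big\|\Big(\sum_{0\leq k<m}|\one_BZ_{0,k}|_2^2\Big)^{1/2}\Big\|_p\geq cm^{d/2}b_m.
\]
For the last inequality, note that the martingale $(\one_BZ_{0,k}\one)_{k\leq m}$ has predictable quadratic variation $\chi\sum_{k<m}|\one_BZ_{0,k}P_1|_2^2$, and that a martingale $M$ satisfies $\|M_m-M_0\|_p\leq C\|\langle M\rangle_m^{1/2}\|_p$ for $p\leq2$ \cite{B73}. There are at least $c(\ell/m)^{1+d/2}$ pairs $(t,B)$. The reverse Minkowski inequality in $L^{p/p'}$ gives
\[
\|\cV\|_p\geq c(\ell/m)^{(1+d/2)/p'}m^{d/2}b_m=c\ell^{d/2}(m/\ell)^ab_m.
\]

\emph{Step 2: $\|\cV\|_p\leq C\|\cM\|_p$.} Choose $s>p_c$ and $\theta>0$ with $(1+\theta)s<p'$, and take $L$ and $\mathcal E_j$ from Lemma~\ref{lem:boost}. Fix $v>0$. Call a site $(k,y)$ with $0\leq k<\ell$ \emph{$i$-active} if $\nu_k(y)\geq2^{-i}v$. If $\cV\geq v>\cM$, then for some $i\geq1$ there are at least $c2^{ip'}/i^2$ sites that are $i$-active. At most $C\ell^{d+1}$ sites have $\nu_k(y)>0$, so $i\leq C\log\ell$.

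Fix such an $i$ and let $j\coloneqq\lceil(1+\theta)i\rceil$, so that $Lj\leq\ell$. One of the $O(i^{d+1})$ cosets of $(2Lj+1)\Z^{d+1}$ must contain at least $J\coloneqq\lceil c2^{js}\rceil$ active sites. In a fixed coset, test the active sites one by one in order of time. A test at $(k,y)$ succeeds if the translate of $\mathcal E_j$ by $(k,y)$ occurs. Stop at the first success or after $J$ tests. The event tested at a site is independent of whether that test is made. Hence
\[
\P(\text{success})=\P(\mathcal E_j)\,\E[\text{number of tests}]\geq J\,\P(\mathcal E_j)\big(\P(\text{at least $J$ active sites})-\P(\text{success})\big).
\]
Here $J\,\P(\mathcal E_j)\geq c$, and a success implies $\cM\geq2^{\theta i}v$. Summing over the cosets and over $i$,
\[
\P(\cV\geq v)\leq C\sum_{i\geq0}(i+1)^{d+1}\,\P(\cM\geq2^{\theta i}v).
\]
Integrate against $v^{p-1}dv$.

\emph{Step 3: conclusion.} By Steps 1 and 2, $\|\cM\|_p\geq v_0\coloneqq c\ell^{d/2}\vs_\ell$. Let $A\coloneqq2u\ell^{d/2}>|B_\ell|\vee v_0$, $Y^*\coloneqq\max_{k\leq3\ell}\nu_k\one$ and $\varpi\coloneqq\P(Y^*\geq A)$. For $v\in[v_0/2,A]$, we have $\log(A/v)\leq C\log\ell$. Restarting from the first site where $\nu_k(y)\geq v$ and using Lemma~\ref{lem:boost} with exponent $p'$, we get
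\[
\P(\cM\geq v)\leq C(A/v)^{p'}\varpi.
\]
Next, let $\tau$ be the first time at which $\nu_k\one\geq A$. Then $\nu_\tau\one\leq A\sup_k(\nu_k\one/\nu_{k-1}\one)$. Doob's inequality after time $\tau$, H\"older's inequality and Lemma~\ref{lem:tail}(iii) give
\[
\E[(Y^*)^p;Y^*\geq A]\leq C\,\E[(\nu_\tau\one)^p;\tau\leq3\ell]\leq CA^p\varpi^{1-\eps}.
\]
Since $\cM\leq Y^*$, it follows that
\[
v_0^p\leq\E[\cM^p]\leq(v_0/2)^p+CA^{p'}v_0^{p-p'}\varpi+CA^p\varpi^{1-\eps}.
\]
Hence $\varpi\geq c(v_0/A)^{p_c+O(\eps)}$. Finally, $Y_{4\ell}\geq\nu_{4\ell}\one$, and \eqref{eq:PZ} concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}(iii)}
Let $N\in[2n,4n)$ be dyadic, and put $\vs\coloneqq\vs_N$. By \eqref{eq:env}, $\vs\to0$ and $\vs\geq cn^{-a}$.

\smallskip\emph{Upper bounds.} By \eqref{eq:cover}, $\E|S_n(f)|\leq C\vs$. For $D_n$, choose a dyadic $m\asymp n\vs^8$, and note that $m\to\infty$. Lemma~\ref{lem:local} allows us to replace $\phi(Z_n^x)$ by $\E[\phi(Z_n^x)|\G_m]$ at an $L^1$-cost of $C(m/n)^{\zeta_p}$. We then use \eqref{eq:split} at scale $m$, together with $\E\phi(Z_n)-\E\phi(Z_m)=\E\phi(Z_n/Z_m)$. With $g\coloneqq f_n*\Gamma_m$, this gives
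\[
\E|D_n|\leq C(m/n)^{\zeta_p}+\|g(Z_{m,n}\one-\one)\|_1+C\,\E\phi(Z_n/Z_m).
\]
Let $t\coloneqq\lceil\sqrt{mn}\,\rceil$ and $h\coloneqq Z_{m+t,n}\one$, and write
\[
g(Z_{m,n}\one-\one)=g(Z_{m,m+t}-P_t)h+gP_t(h-\one).
\]
By Lemma~\ref{lem:local}, the first term has norm at most $C[g]_{t,p}\leq C(t/n)^{\zeta_p}$. The measure $\Gamma_m$ has mass zero and is supported on even sites. So by \eqref{eq:grad} and Lemma~\ref{lem:mg}(i), the second term has norm at most $C|\Gamma_mP_t|_1\leq C\sqrt{m/t}$. As $\zeta_p\geq\frac12$, all these errors are at most $C(m/n)^{1/4}\leq C\vs^2$.

It remains to bound $\E\phi(Z_n/Z_m)=\E\log Z_m-\E\log Z_n$, which is at most $\sum_{m\leq\ell\leq n}\E\phi(W_\ell)$. By Lemmas~\ref{lem:tail}(ii), \ref{lem:ratio} and~\ref{lem:reg} and by \eqref{eq:env},
\[
\E\phi(W_\ell)\leq C\|W_\ell-1\|_p^p\leq C\vs_{2\ell}^p\leq C(n/\ell)^{ap}\vs^p.
\]
Therefore $\E|D_n|\leq C\vs^{p-8ap}=C\vs^{p_c+O(\eps)}$. Markov's inequality gives both upper bounds.

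\smallskip\emph{Lower bounds.} Let $\ell\in[n\vs^2,n]$ be dyadic and $n$ large. Lemma~\ref{lem:reg} gives $\vs_\ell\geq\vs^{1+O(\eps)}$. So by Lemma~\ref{lem:amp}, there is $C_0=C_0(d)$ such that
\[
\P(Y_{4\ell}\geq A)\geq\pi,\qquad\text{where }A\coloneqq\vs^{-3\eps}\ell^{d/2}\text{ and }\pi\coloneqq\vs^{p_c+C_0\eps}.
\]
For small $\eps$ we have $\pi\geq\vs^2$, and hence $A\geq\pi^{-\eps}(4\ell)^{d/2}$. We apply Proposition~\ref{prop:spike} twice, with $4\ell$ in place of $\ell$. Both choices of $\ell$ below lie in $[n\vs^2,n]$, because $2p_c/d<2$.

First choose $\ell$ with $(n/\ell)^{d/2}\asymp\pi^{-1-2\eps}$, and $T\coloneqq4\ell$. Part (ii) of the proposition gives, w.h.p.,
\[
|D_n|\geq\pi^\eps(\ell/n)^{d/2}\geq\vs^{p_c+O(\eps)}.
\]
Next choose $\ell$ with $(n/\ell)^{1+d/2}\asymp\pi^{-1-2\eps}$, and $T\coloneqq\lfloor n/\log^4(1/\pi)\rfloor$. Since $1+\frac d2=\frac d2p_c$, part (i) gives, w.h.p.,
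\[
|S_n(f)|\geq\pi^\eps(\ell/n)^{d/2}\geq c\pi^{\eps+(1+2\eps)/p_c}\geq\vs^{1+O(\eps)}.
\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BM} R.~Bazaes and C.~Mukherjee. Positive and negative moments for directed polymers in random environment in weak disorder. arXiv:2212.06029, 2022.

\bibitem{B73} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{Ch} S.~Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.}, 47:2140--2171, 2019.

\bibitem{CSY} F.~Comets, T.~Shiga and N.~Yoshida. Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli}, 9:705--723, 2003.

\bibitem{CY06} F.~Comets and N.~Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.}, 34:1746--1770, 2006.

\bibitem{CNN} C.~Cosco, S.~Nakajima and M.~Nakashima. Law of large numbers and fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in dimension $d\geq3$. \emph{Stochastic Process. Appl.}, 151:127--173, 2022.

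\bibitem{DGRZ} A.~Dunlap, Y.~Gu, L.~Ryzhik and O.~Zeitouni. Fluctuations of the solutions to the KPZ equation in dimensions three and higher. \emph{Probab. Theory Relat. Fields}, 176:1217--1258, 2020.

\bibitem{J21} S.~Junk. New characterization of the weak disorder phase of directed polymers in bounded random environments. \emph{Comm. Math. Phys.}, 389:1087--1097, 2022.

\bibitem{J23} S.~Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097, 2023.

\bibitem{J22} S.~Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. \emph{Ann. Probab.}, 53:557--596, 2025.

\bibitem{JL24} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562, 2024.

\bibitem{JLtail} S.~Junk and H.~Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. \emph{Comm. Math. Phys.}, 406(3), 2025.

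\bibitem{JL25} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113, 2025.

\bibitem{JLllt} S.~Junk and H.~Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998, 2026.

\bibitem{JLnear} S.~Junk and H.~Lacoin. The near-critical behavior for directed polymers in dimensions $d\geq3$. arXiv:2612.34815, 2026.

\bibitem{JN} S.~Junk and S.~Nakajima. Equivalence of fluctuations of discretized SHE and KPZ equations in the subcritical weak disorder regime. arXiv:2410.06801, 2024.

\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.}, 56:889--892, 1986.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem{LZ} D.~Lygkonis and N.~Zygouras. Edwards--Wilkinson fluctuations for the directed polymer in the full $L^2$-regime for dimensions $d\geq3$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(1), 2022.

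\bibitem{Ro} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.}, 6:94--97, 1961.

\end{thebibliography}

\end{document}
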